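\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{re}[thm]{Remark}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\calL}{\mathcal L}
\newcommand{\calO}{\mathcal O}
\newcommand{\EC}{\mathcal E}

\title[Arithmetic matroids and posets of layers]{Arithmetic matroids\\without a geometric poset of layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that not every arithmetic matroid arises from a group action on a semimatroid, or from a geometric poset, even when all singletons have multiplicity one.
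Our smallest such example has seven elements and rank three, and among simple arithmetic matroids this rank is optimal.
The obstruction is global: we prove that a locally geometric poset of layers always exists.
Furthermore, we attach to each cubic graph an arithmetic matroid that arises from a group action exactly when the graph is $3$-edge-colourable, so the existence problem is NP-hard.
Finally, we exhibit infinitely many counterexamples whose proper minors are all realizable, and we show that having a geometric poset of layers is not preserved by duality.
\end{abstract}

\maketitle

\section{Introduction}

The combinatorics of a \textit{hyperplane arrangement} can be recorded by a matroid or by a lattice of intersections.
The passage from the first to the second does not need the arrangement: every matroid, realizable or not, has a geometric lattice of flats.

For \textit{toric arrangements} \cite{DP05,Moc12} intersections may be disconnected, and both objects have to be refined.
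The lattice becomes the \textit{poset of layers}, whose elements are the connected components of the intersections.
The matroid becomes an \textit{arithmetic matroid} \cite{DM13,BM14}, which remembers how many components each intersection has.
\textit{Elliptic arrangements} also define arithmetic matroids, and in the presence of complex multiplication these need not be toric \cite{MPPV25}.

The link between the two refinements is less well understood.
Pagaria \cite{Pag19} proved that an arithmetic matroid does not determine the poset of layers.
Here we deal with existence.
Delucchi and Riedel \cite{DR18} pointed out that the poset of layers had no counterpart for non-realizable arithmetic matroids, and they supplied one whenever the multiplicities count orbits of a \textit{group action on a semimatroid}.
The properties of such posets were later abstracted in the notions of \textit{geometric} and \textit{locally geometric} poset \cite{Bib22,BD24,BR26}.
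In another direction, Lenz \cite{Len17} built analogues of the independence complex without assuming realizability.
These works leave open whether every arithmetic matroid comes from a group action, or at least from a geometric poset.

In the setting of \cite{DR18} an element of the ground set is a single orbit, so the question is mainly of interest when singletons have multiplicity one.
In this work we answer it in the negative under that assumption.
We also locate the failure: the axioms of an arithmetic matroid guarantee all the local properties of a poset of layers, but not that each layer meets each hypersurface transverse to it.

\medskip

In Section~\ref{sec:Background} we fix the definitions.
In Section~\ref{sec:Posets} we prove that every arithmetic matroid has a locally geometric poset of layers (Theorem~\ref{thm:Local}).

In Section~\ref{sec:Graphs} we associate arithmetic matroids with a regular graph, and we extract perfect matchings from any geometric poset of layers (Lemma~\ref{lm:Matchings}).
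For complete graphs this is a version of the parity argument by which Bose \cite{Bos47} excluded hyperovals in planes of odd order.

In Section~\ref{sec:Actions} we prove a converse, using free completions in the manner of Hall \cite{Hal43} and amalgamation in the manner of Fra\"iss\'e \cite{Fra54}.
This gives our main result, Theorem~\ref{thm:Main}: for these arithmetic matroids a group action, a geometric poset and a suitable family of matchings exist simultaneously.
We deduce counterexamples of rank three (Corollary~\ref{cor:Complete}) and NP-hardness (Corollary~\ref{cor:NP}).
In rank two, on the other hand, every simple arithmetic matroid arises from a group action (Corollary~\ref{cor:RankTwo}).

In Section~\ref{sec:Minors} we show that the counterexamples are close to being realizable.
For a prime $p$, deleting one element from the example with parameter $p$ leaves the $p$-part of an arrangement in the cube of an elliptic curve with complex multiplication (Proposition~\ref{prop:Elliptic}).
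Finally, we prove that no condition on minors of bounded size characterizes the existence of a geometric poset (Theorem~\ref{thm:Minors}), and that this property is not self-dual (Proposition~\ref{prop:Dual}).

\section{Background on arithmetic matroids}
\label{sec:Background}

\subsection{Notation}
We denote by $\cl$ the closure operator of a matroid $(E,\rk)$.
A \emph{flat of} $S\subseteq E$ is a set $X\subseteq S$ with $X=S\cap\cl X$.
The matroid is \emph{uniform of rank $r$} if $\rk S=\min(|S|,r)$ for all $S$, where $r\le|E|$.
The symbol $[\mathsf P]$ is $1$ if the statement $\mathsf P$ holds and $0$ otherwise.
Graphs are finite, non-empty and simple, and an edge is a set of two vertices.

\subsection{Arithmetic matroids}
A \emph{molecule} is a triple $(X,F,T)$ of disjoint subsets of $E$ such that $\rk S=\rk X+|S\cap F|$ whenever $X\subseteq S\subseteq X\cup F\cup T$.
Following \cite{DM13,BM14}, an \emph{arithmetic matroid} $M=(E,\rk,m)$ is a matroid with a function $m\colon2^E\to\ZZ_{>0}$ such that:
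\begin{enumerate}
\item[(A1)] $m(S\cup e)\mid m(S)$ if $e\in\cl S$, and $m(S)\mid m(S\cup e)$ if $e\notin\cl S$;
\item[(A2)] $m(X)\,m(X\cup F\cup T)=m(X\cup F)\,m(X\cup T)$ for every molecule;
\item[(P)] for every molecule,
\[
\sum_{F'\subseteq F,\ T'\subseteq T}(-1)^{|F\setminus F'|+|T'|}\,m(X\cup F'\cup T')\ge0.
\]
\end{enumerate}
We call $M$ \emph{simple} if its matroid is simple and $m(S)=1$ for $|S|\le1$.
It has the \emph{GCD property} if each $m(S)$ is the greatest common divisor of the multiplicities of the bases of $S$.

Deletion restricts $m$.
The contraction $M/A$ has multiplicity $S\mapsto m(A\cup S)$, and the dual $M^*$ has multiplicity $S\mapsto m(E\setminus S)$.
A list $(x_e)_{e\in E}$ in a finitely generated abelian group $Z$ \emph{realizes} $M$ if, for all $S$, the group $Z_S=\langle x_e:e\in S\rangle$ has rank $\rk S$ and the torsion of $Z/Z_S$ has order $m(S)$.
Minors and duals of arithmetic matroids are arithmetic matroids, and minors of realizable ones are realizable \cite{DM13,BM14}.

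We shall use the integers
\[
\rho(S)=\sum_{S\subseteq Y\subseteq\cl S}(-1)^{|Y\setminus S|}m(Y),
\]
which are non-negative by (P) applied to $(S,\varnothing,\cl S\setminus S)$.
By M\"obius inversion they are characterized by
\begin{equation}
\label{eq:Rho}
m(S)=\sum_{S\subseteq Y\subseteq\cl S}\rho(Y).
\end{equation}

\subsection{Group actions on semimatroids}
We follow \cite{DR18}.
A \emph{semimatroid} on a possibly infinite set $X$ consists of a finite-dimensional simplicial complex with vertex set $X$, whose faces are called \emph{central sets}, and a function $\rk$ on central sets.
This function restricts to a matroid rank function on each central set, and for central $Y,Z$ one requires:
\begin{enumerate}
\item[(CR1)] if $\rk Y=\rk(Y\cap Z)$, then $Y\cup Z$ is central;
\item[(CR2)] if $\rk Y<\rk Z$, then $Y\cup z$ is central for some $z\in Z\setminus Y$.
\end{enumerate}
Every central set $Y$ lies in a largest central set $\cl Y$ of the same rank, and $\cl$ is monotone \cite[Section~1.1]{DR18}.
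The sets $\cl Y$ are the \emph{flats}.

Let a group $G$ act on $X$, preserving central sets and ranks, and let $\pi\colon X\to E=X/G$ be the projection.
For $S\subseteq E$ put
\begin{align*}
\rk S&=\max\{\rk Y: Y\text{ central},\ \pi(Y)\subseteq S\},\\
m(S)&=\bigl|\{Y\text{ central}:\pi(Y)=S\}/G\bigr|.
\end{align*}
An arithmetic matroid \emph{arises from the action} if it equals $(E,\rk,m)$.
The action is \emph{translative} if $\pi$ is injective on every central set.

\section{Posets of layers}
\label{sec:Posets}

\subsection{Local and global conditions}
A layer of a toric arrangement has a support, namely the set of hypersurfaces that contain it.
We take the properties of this map as axioms.

\begin{de}
A \emph{poset of layers} for an arithmetic matroid $M$ is a finite poset $\calL$ with a map $\supp\colon\calL\to2^E$ such that:
\begin{enumerate}
\item[(L1)] for each $W\in\calL$, the map $\supp$ is an isomorphism from $\calL_{\le W}$ onto the lattice of flats of $\supp W$;
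\item[(L2)] for each $S\subseteq E$, exactly $m(S)$ layers $W$ satisfy $S\subseteq\supp W\subseteq\cl S$.
\end{enumerate}
It is \emph{geometric} if in addition:
\begin{enumerate}
\item[(L3)] for each $W\in\calL$ and $e\notin\cl(\supp W)$, some $W'\ge W$ has $e\in\supp W'$.
\end{enumerate}
The rank of a layer is the rank of its support.
\end{de}

By \eqref{eq:Rho}, condition (L2) says that exactly $\rho(S)$ layers have support $S$.
A realizable arithmetic matroid has a geometric poset of layers, given by the arrangement of the kernels of the $x_e$ in $\operatorname{Hom}(Z,\CC^*)$.
There (L3) holds because a non-constant character on a translated subtorus takes the value $1$.

\begin{re}
If $M$ is simple, then $\calL$ has a minimum, its atoms are indexed by $E$, and (L1) makes it locally geometric.
It is geometric in the sense of \cite{Bib22,BD24} when the following holds: if $\rk W<\rk W'$ and $W'$ is a minimal upper bound of a set $I$ of $\rk W'$ atoms, then some atom of $I$ not below $W$ has a common upper bound with $W$.
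This is equivalent to (L3).
Indeed, such an $I$ is independent, so it is not contained in $\cl(\supp W)$.
Conversely, take for $I$ a basis of $\supp W$ together with $e$; a suitable $W'$ exists because $m(I)>0$.
\end{re}

The next lemma is essentially contained in \cite{DR18,Bib22}.
We prove it in the form that we need.

\begin{lm}
\label{lm:ActionGivesPoset}
If $M$ arises from a translative action, then it has a geometric poset of layers.
If $M$ is simple, then every action from which it arises is translative.
\end{lm}

\begin{proof}
If distinct $x,x'$ in an orbit $e$ form a central set, then $\{x\}$ and $\{x,x'\}$ give $m(e)\ge2$.
This proves the second claim.

Now let the action be translative.
We first note that $\rk Y=\rk\pi(Y)$ for central $Y$.
Otherwise some central $Z$ with $\pi(Z)\subseteq\pi(Y)$ has larger rank than $Y$, and (CR2) yields a central set on which $\pi$ is not injective.

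Let $\calL$ be the set of orbits of flats, ordered by inclusion of representatives, and let $\supp$ be induced by $\pi$.
Since $\cl$ is monotone, the flats contained in a flat $Z$ are the flats of the matroid on $Z$.
The map $\pi$ identifies them with the flats of $\pi(Z)$, which gives (L1).
The map $Y\mapsto\cl Y$ is an equivariant bijection from the central sets with image $S$ to the flats $Z$ with $S\subseteq\pi(Z)\subseteq\cl S$; its inverse is $Z\mapsto Z\cap\pi^{-1}(S)$.
This gives (L2).

Finally, let $Y$ be a flat and $e\notin\cl\pi(Y)$.
Multiplicities are positive, so some central $Z$ has image $\pi(Y)\cup e$, and $\rk Z>\rk Y$.
By (CR2) there is $z\in Z\setminus Y$ with $Y\cup z$ central.
Translativity forces $\pi(z)=e$, so the flat $\cl(Y\cup z)$ proves (L3).
\end{proof}

\subsection{The local conditions can always be met}

\begin{lm}
\label{lm:Hereditary}
If $\rho(S)>0$ and $X$ is a flat of $S$, then $\rho(X)>0$.
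\end{lm}

\begin{proof}
The set $T=\cl X\setminus X$ is disjoint from $S$.
Choose $F\subseteq S\setminus X$ of size $\rk S-\rk X$ with $\rk(X\cup F)=\rk S$.
Then $(X,F,T')$ is a molecule for every $T'\subseteq T$, and (A2) gives
\[
\frac{m(X\cup F)}{m(X)}\,\rho(X)=\sum_{T'\subseteq T}(-1)^{|T'|}m(X\cup F\cup T').
\]
All the sets on the right have closure $\cl S$.
By \eqref{eq:Rho} and inclusion-exclusion, the right side is the sum of $\rho(Y)$ over all $Y$ with $X\cup F\subseteq Y\subseteq\cl S$ and $Y\cap T=\varnothing$.
These terms are non-negative, and $\rho(S)$ is one of them.
\end{proof}

\begin{thm}
\label{thm:Local}
Every arithmetic matroid has a poset of layers.
\end{thm}

\begin{proof}
Let $\calL=\{(S,i):S\subseteq E,\ 1\le i\le\rho(S)\}$, with $\supp(S,i)=S$.
Set $(X,j)<(S,i)$ when $X$ is a proper flat of $S$ and $j=1$.
This is a partial order, and (L2) is \eqref{eq:Rho}.
By Lemma~\ref{lm:Hereditary}, if $(S,i)\in\calL$ then $(X,1)\in\calL$ for every flat $X$ of $S$, so (L1) holds.
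\end{proof}

\section{Arithmetic matroids from graphs}
\label{sec:Graphs}

\subsection{The construction}

\begin{cons}
\label{cons:Graph}
Let $q\ge2$ be an integer, and let $\Gamma$ be a graph on a vertex set $V$ with all degrees at most $q+1$.
We denote by $M(\Gamma,q)$ the uniform matroid of rank three on $E=V\sqcup\{a,b\}$, with
\[
m(S)=\begin{cases}
q^2&\text{if }a,b\in S\text{ and }|S\cap V|\le1,\\
q&\text{if }S\cap V\text{ is an edge and }S\cap\{a,b\}\ne\varnothing,\\
1&\text{otherwise.}
\end{cases}
\]
We also set $N(\Gamma,q)=M(\Gamma,q)/\{a,b\}$.
It is uniform of rank one on $V$, with multiplicity $q^2$ on sets of size at most one, $q$ on edges, and $1$ elsewhere.
\end{cons}

\begin{lm}
\label{lm:IsArithmetic}
The triple $M(\Gamma,q)$ is a simple arithmetic matroid with the GCD property.
\end{lm}

\begin{proof}
Among sets of size at most two, only $\{a,b\}$ has multiplicity different from $1$, and $m(\{a,b,v\})=m(\{a,b\})$ for all $v\in V$.
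Among sets of size at least four, only the sets $\varepsilon\cup\{a,b\}$ with $\varepsilon$ an edge have multiplicity different from $1$.
Their multiplicity is $q$, and their bases have multiplicities $q^2,q^2,q,q$.
This proves simplicity and (A1).
Any other set of size at least four has a basis of multiplicity $1$, formed by three vertices or by $a$ and two non-adjacent vertices.
So the GCD property holds.

Let $(X,F,T)$ be a molecule.
If $T\ne\varnothing$, then $|X|\ge3$ by uniformity, so $F=\varnothing$.
Thus (A2) is trivial.
Axiom (P) is clear if $F=T=\varnothing$, and two cases remain.

Suppose that $F\ne\varnothing$, so that $X\cup F$ is independent.
On independent sets,
\[
m(S)=1+(q^2-1)\bigl[\{a,b\}\subseteq S\bigr]+(q-1)\sum_{\varepsilon}\bigl([\varepsilon\cup a\subseteq S]+[\varepsilon\cup b\subseteq S]\bigr),
\]
where $\varepsilon$ runs over the edges.
This is a non-negative combination of functions $S\mapsto[Y\subseteq S]$.
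For each of these the sum in (P) equals $[F\subseteq Y\subseteq X\cup F]\ge0$.

Suppose that $T\ne\varnothing$.
On sets of size at least three,
\[
m(S)=1+(q-1)\sum_\varepsilon\bigl[S\subseteq\varepsilon\cup\{a,b\}\bigr]+(q-1)\sum_{v\in V}(q+1-\deg v)\bigl[S\subseteq\{a,b,v\}\bigr].
\]
This is a non-negative combination of functions $S\mapsto[S\subseteq Y]$.
For each of these the sum in (P) equals $[X\subseteq Y\subseteq E\setminus T]\ge0$.
\end{proof}

\subsection{Layers and perfect matchings}
We say that a $(q+1)$-regular graph is \emph{$q$-resolvable} if there is a list of $q^2-1$ perfect matchings, repetitions allowed, in which every edge occurs exactly $q-1$ times.

\begin{lm}
\label{lm:Matchings}
Let $\Gamma$ be $(q+1)$-regular.
If $M(\Gamma,q)$ or $N(\Gamma,q)$ has a geometric poset of layers, then $\Gamma$ is $q$-resolvable.
\end{lm}

\begin{proof}
Put $A=\{a,b\}$ in the first case and $A=\varnothing$ in the second.
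The set $A$ is closed, so exactly $m(A)=q^2$ layers have support $A$; we call them \emph{lines}.
A layer whose support properly contains $A$ will be called a \emph{point}.
For non-empty $U\subseteq V$, regularity gives
\[
m(A\cup U)=1+(q-1)\,\bigl|\{\text{edges containing }U\}\bigr|.
\]
Note that $V$ is not an edge, since $|V|\ge q+2$.
Comparing with \eqref{eq:Rho}, we find one point $W_0$ with support $A\cup V$, exactly $q-1$ points with support $A\cup\varepsilon$ for each edge $\varepsilon$, and no others.
By (L1), every point lies above exactly one line.

Fix $v\in V$.
There are $m(A\cup v)=q^2$ points whose support contains $v$.
By (L3), each of the $q^2$ lines lies below at least one of them, hence below exactly one.

In particular, the line below $W_0$ lies below no other point.
For each of the remaining $q^2-1$ lines, the edges attached to the points above it contain every vertex exactly once, so they form a perfect matching.
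Every point other than $W_0$ is used once, so every edge occurs in $q-1$ of these matchings.
\end{proof}

\begin{lm}
\label{lm:MatchingsGivePoset}
If $\Gamma$ is $(q+1)$-regular and $q$-resolvable, then $M(\Gamma,q)$ has a geometric poset of layers.
\end{lm}

\begin{proof}
Let $P_1,\dots,P_{q^2-1}$ be the matchings.
We take the following layers:
\begin{itemize}
\item one layer with support $S$ for each $S\ne\{a,b\}$ of size at most two;
\item layers $L_0,\dots,L_{q^2-1}$ with support $\{a,b\}$;
\item a layer $W_0$ with support $E$;
\item a layer $W_{i,\varepsilon}$ with support $\varepsilon\cup\{a,b\}$ for each $i\ge1$ and $\varepsilon\in P_i$.
\end{itemize}
Order them by strict inclusion of supports, with one exception: among the $L_j$, only $L_0$ lies below $W_0$ and only $L_i$ lies below $W_{i,\varepsilon}$.
Then (L1) holds.
Condition (L2) is immediate for $|S|\le2$, and for $|S|\ge3$ it is the last formula for $m$ in the proof of Lemma~\ref{lm:IsArithmetic}.

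Condition (L3) is vacuous for layers of rank three.
It holds for $L_i$ with $i\ge1$ because $P_i$ covers $V$.
All other layers lie below $W_0$, whose support is $E$.
\end{proof}

\section{Group actions}
\label{sec:Actions}

We now pass from posets to group actions.
Up to and including Proposition~\ref{prop:Action}, we fix a simple arithmetic matroid $M$ with a geometric poset of layers $\calL$, and we assume:
\begin{enumerate}
\item[$(*)$] $M$ is uniform of rank $r\ge2$, and there is a set $A$ of size $r-1$ such that $m(S)=1$ for every $S\ne A$ of size less than $r$.
\end{enumerate}
Let $\calL_A$ be the set of layers with support $A$, and let $\calL_r$ be the set of layers of rank $r$.
If $W\in\calL_r$ and $A\subseteq\supp W$, we write $\kappa(W)$ for the unique element of $\calL_A$ below $W$.

\subsection{Configurations}
Given a map $\pi\colon X\to E$, a \emph{transversal} is a subset of $X$ on which $\pi$ is injective.
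It is an \emph{$A$-transversal} if its image is $A$.

\begin{de}
A \emph{configuration} is a countable set $X$ with a map $\pi\colon X\to E$, a colour in $\calL_A$ for each $A$-transversal, and a family of transversals called \emph{blocks}, each having a type $\tau(B)\in\calL_r$.
We require:
\begin{enumerate}
\item[(C1)] $\pi(B)=\supp\tau(B)$ for every block $B$;
\item[(C2)] distinct blocks share fewer than $r$ elements;
\item[(C3)] an $A$-transversal contained in a block $B$ has colour $\kappa(\tau(B))$.
\end{enumerate}
The configuration is \emph{complete} if every transversal of size $r$ lies in a block.
\end{de}

An \emph{embedding} is an injection that preserves $\pi$ and colours and sends blocks to blocks of the same type.
Any subset of $X$, with the blocks that it contains, is a \emph{subconfiguration}.
By (C2), if a complete configuration is embedded in another one, then every block that meets its image in at least $r$ elements is the image of a block.
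In particular, such an embedding is an isomorphism onto a subconfiguration.

\begin{lm}
\label{lm:Completion}
Every configuration embeds in a complete one.
\end{lm}

\begin{proof}
Let $Y$ be a transversal of size $r$ that lies in no block.
If $A\not\subseteq\pi(Y)$, use (L2) to choose any $W\in\calL_r$ with $\pi(Y)\subseteq\supp W$.
If $\pi(Y)=A\cup e$, use (L3) to choose such a $W$ above the colour of the $A$-transversal in $Y$.
Adjoin one new element over each member of $\supp W\setminus\pi(Y)$, and declare these elements together with $Y$ to be a block of type $W$.

Do this for all such $Y$ at once, with disjoint sets of new elements.
Conditions (C1) and (C2) are preserved.
An $A$-transversal that contains a new element lies in at most one block.
Colour it according to (C3) if it lies in one, and arbitrarily otherwise.
For the old $A$-transversals, (C3) holds by the choice of $W$.
Repeating this step countably many times and taking the union, we obtain a complete configuration.
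\end{proof}

\begin{lm}
\label{lm:Extension}
Let $X$ be a complete configuration and let $\varphi\colon Y\to Y'$ be an isomorphism between complete subconfigurations.
Then, in some complete configuration containing $X$, the map $\varphi$ extends to an isomorphism between complete subconfigurations that both contain $X$.
\end{lm}

\begin{proof}
Take two copies $X_1,X_2$ of $X$ and glue $Y\subseteq X_1$ to $Y'\subseteq X_2$ along $\varphi$.
Keep the blocks and colours of both copies, and colour the remaining $A$-transversals arbitrarily.
If a block of $X_1$ and a block of $X_2$ share $r$ elements, then these lie in the common part.
This part is complete, so the two blocks are the same block of it.
Hence we have a configuration, which embeds in a complete one $X'$ by Lemma~\ref{lm:Completion}.

Identify $X$ with $X_2$.
The inclusion of $X_1$ becomes an embedding $\psi\colon X\to X'$ that extends $\varphi$.
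Applying the same procedure to $\psi^{-1}\colon\psi(X)\to X$ inside $X'$, we get a complete $X''\supseteq X'$ and an embedding $\chi\colon X'\to X''$ that extends $\psi^{-1}$.
The isomorphism $\chi^{-1}\colon\chi(X')\to X'$ has the required properties.
\end{proof}

\begin{lm}
\label{lm:Homogeneous}
There is a complete configuration $X$, with blocks of all types, in which every isomorphism between finite complete subconfigurations extends to an automorphism.
\end{lm}

\begin{proof}
Take disjoint blocks, one of each type, and colour the $A$-transversals subject to (C3).
Embed the result in a complete configuration $X_0$.
We build complete configurations $X_0\subseteq X_1\subseteq\cdots$ and countable sets $\Phi_n$ of isomorphisms between complete subconfigurations of $X_n$.

Let $\Phi_0$ consist of all such isomorphisms of $X_0$ with finite domain.
Given $X_n$ and $\Phi_n$, apply Lemma~\ref{lm:Extension} to the members of $\Phi_n$ one after another, and let $X_{n+1}$ be the union of the resulting chain.
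Each member of $\Phi_n$ now has an extension whose domain and range contain $X_n$.
Let $\Phi_{n+1}$ consist of these extensions and of all isomorphisms between finite complete subconfigurations of $X_{n+1}$.

In $X=\bigcup_nX_n$, an isomorphism between finite complete subconfigurations belongs to some $\Phi_n$.
The union of its successive extensions is an automorphism of $X$.
\end{proof}

\subsection{The semimatroid of a complete configuration}

\begin{prop}
\label{prop:Action}
A simple arithmetic matroid that satisfies $(*)$ and has a geometric poset of layers arises from a translative action.
\end{prop}

\begin{proof}
Take $X$ as in Lemma~\ref{lm:Homogeneous} and let $G$ be its automorphism group.
Call a set central if it is a transversal of size at most $r$ or a subset of a block, and put $\rk Y=\min(|Y|,r)$.
By completeness and (C2), a central set of rank $r$ lies in a unique block.

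Let $Y,Z$ be central, and suppose first that $\rk Y=\rk(Y\cap Z)$.
If this rank is less than $r$, then $Y\subseteq Z$.
Otherwise $Y$ and $Z$ lie in the same block.
This proves (CR1).
If instead $\rk Y<\rk Z$, then $|Y|<r$ and $|Y|<|Z|$.
So some $z\in Z$ has $\pi(z)\notin\pi(Y)$, and $Y\cup z$ is central.
This proves (CR2).

It remains to count the orbits of central sets with a given image $S$.
Such sets exist, because some layer has support $E$.
Transversals of size less than $r$ and blocks are finite complete subconfigurations, so Lemma~\ref{lm:Homogeneous} applies to them.
We distinguish three cases:
\begin{description}
\item[$|S|<r$ and $S\ne A$] there is one orbit, and $m(S)=1$.
\item[$S=A$] the orbits correspond to the colours that occur.
By (L3) every colour has the form $\kappa(W)$, so there are $|\calL_A|=m(A)$ orbits.
\item[$|S|\ge r$] the orbits correspond to the types $W$ with $S\subseteq\supp W$, and by (L2) there are $m(S)$ of these.
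\end{description}
In particular, the orbits of $G$ on $X$ are the fibres of $\pi$.
Hence the action is translative, its rank function is uniform of rank $r$, and $M$ arises from it.
\end{proof}

\begin{cor}
\label{cor:RankTwo}
Every simple arithmetic matroid of rank at most two arises from a translative action.
\end{cor}

\begin{proof}
In rank at most one there is at most one element, and the trivial action suffices.
In rank two the matroid is uniform and $(*)$ holds with any singleton $A$.
Take a poset of layers from Theorem~\ref{thm:Local}.
By simplicity, each set of size at most one supports a unique layer.
By (L1), all these layers lie below any layer with support $E$.
So (L3) holds, and Proposition~\ref{prop:Action} applies.
\end{proof}

\begin{thm}
\label{thm:Main}
Let $q\ge2$ and let $\Gamma$ be a $(q+1)$-regular graph.
The following are equivalent:
\begin{enumerate}
\item $M(\Gamma,q)$ arises from a group action on a semimatroid;
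\item $M(\Gamma,q)$ has a geometric poset of layers;
\item $\Gamma$ is $q$-resolvable.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{lm:IsArithmetic}, $M(\Gamma,q)$ is a simple arithmetic matroid, and it satisfies $(*)$ with $A=\{a,b\}$.
So (1) and (2) are equivalent by Lemma~\ref{lm:ActionGivesPoset} and Proposition~\ref{prop:Action}.
Conditions (2) and (3) are equivalent by Lemmas~\ref{lm:Matchings} and~\ref{lm:MatchingsGivePoset}.
\end{proof}

\begin{re}
Condition (1) puts no restriction on the action.
Its failure therefore also excludes the more special \emph{arithmetic} actions of \cite{DR18}.
We do not claim that the actions of Proposition~\ref{prop:Action} are arithmetic in that sense.
\end{re}

\subsection{Examples}

\begin{cor}
\label{cor:Complete}
The simple arithmetic matroid $M(K_{q+2},q)$ arises from a group action if and only if $q$ is even.
For odd $q$ it has no geometric poset of layers.
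\end{cor}

\begin{proof}
For odd $q$ the complete graph $K_{q+2}$ has no perfect matching.
For even $q$ its edges split into $q+1$ perfect matchings, and we repeat each of them $q-1$ times.
\end{proof}

\begin{ex}
For $q=3$ the ground set is $\{a,b,1,\dots,5\}$.
The multiplicities different from $1$ are
\[
m(ab)=m(abi)=9,\qquad m(aij)=m(bij)=m(abij)=3,
\]
for distinct $i,j\in\{1,\dots,5\}$.
In an arrangement, the hypersurfaces $a$ and $b$ would meet in nine curves, each crossing each of the other five hypersurfaces once.
On eight of the curves these five crossings would have to coincide in pairs, which is impossible.
\end{ex}

\begin{cor}
\label{cor:NP}
Consider simple arithmetic matroids that are uniform of rank three, presented by the list of their multiplicities different from $1$.
It is NP-hard to decide whether such an arithmetic matroid arises from a group action, and NP-hard to decide whether it has a geometric poset of layers.
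This remains true when all multiplicities lie in $\{1,2,4\}$.
\end{cor}

\begin{proof}
A cubic graph $\Gamma$ is $2$-resolvable exactly when it is $3$-edge-colourable, and deciding this is NP-complete \cite{Hol81}.
The list for $M(\Gamma,2)$ can be written down in polynomial time, so Theorem~\ref{thm:Main} gives the reduction.
\end{proof}

\section{Minors and duality}
\label{sec:Minors}

Let $p$ be an odd prime and fix $\theta\in\FF_{p^2}\setminus\FF_p$.
We use the conic
\[
C=\{(s,t)\in\FF_p^2:(s+\theta t)(s+\theta^pt)=1\}.
\]
It has $p+1$ points.
No three of them are collinear, because the norm form is anisotropic and so restricts to a polynomial of degree two on every line.

\subsection{An elliptic realization of a deletion}
Deleting a vertex from $M(K_{p+2},p)$ gives $M(K_{p+1},p)$.
We realize the latter at the prime $p$, using non-maximal orders and the count of layers by lattices as in \cite[Sections~3 and~5]{MPPV25}.

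Let $\calO$ be the ring of integers of an imaginary quadratic field in which $p$ is inert, and identify $\calO/p\calO$ with $\FF_{p^2}$.
Put $R=\ZZ+p\calO$ and $\EC=\CC/R$.
Consider the linear forms on $\FF_{p^2}^3$
\[
\beta_a=x+\theta y,\qquad\beta_b=x+\theta^py,\qquad\beta_v=sx+ty+z\quad\text{for }v=(s,t)\in C.
\]
Any three of them are linearly independent.
For three points of $C$ this is non-collinearity.
For $a$ or $b$ and two points $v,v'$, it holds because $\beta_v-\beta_{v'}$ is a non-zero form in $x,y$ defined over $\FF_p$.
The remaining case is clear.
Lift each $\beta_e$ to a form $\alpha_e$ with coefficients in $\calO$, and let $H_e\subset\EC^3$ be the abelian surface that is the image of $\ker\alpha_e\subset\CC^3$.

\begin{prop}
\label{prop:Elliptic}
For $S\subseteq C\sqcup\{a,b\}$, the intersection $\bigcap_{e\in S}H_e$ has codimension $\min(|S|,3)$.
The $p$-part of its number of connected components is the multiplicity of $S$ in $M(K_{p+1},p)$.
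\end{prop}

\begin{proof}
Any three of the $\alpha_e$ are independent, which gives the codimension.
Write $\alpha_S=(\alpha_e)_{e\in S}$, and similarly $\beta_S$.
The preimage of the intersection in $\CC^3$ is a discrete union of fibres of $\alpha_S$, so the group of components is
\[
\Bigl(\alpha_S(\CC^3)\cap\prod_{e\in S}\alpha_e(R^3)\Bigr)\Big/\alpha_S(R^3).
\]
Localize at $p$.
A maximal minor of $\alpha_S$ becomes a unit, so $\alpha_S(\calO^3)$ becomes a direct summand of $\calO^S$, and each $\alpha_e(R^3)$ lies between $p\calO$ and $\calO$.
Hence both terms of the quotient lie between $p\,\alpha_S(\calO^3)$ and $\alpha_S(\calO^3)$.
Reducing modulo $p$, we find that the $p$-part of the group of components is
\[
T_S=\Bigl(\beta_S(\FF_{p^2}^3)\cap\prod_{e\in S}\beta_e(\FF_p^3)\Bigr)\Big/\beta_S(\FF_p^3).
\]
Here $\beta_e(\FF_p^3)$ is $\FF_{p^2}$ for $e\in\{a,b\}$ and $\FF_p$ for $e\in C$.

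For $|S|\le2$ the map $\beta_S$ is surjective over $\FF_{p^2}$.
A direct count then gives $|T_S|=1$, except that $|T_{\{a,b\}}|=p^4/p^2$.
For $|S|\ge3$ the map $\beta_S$ is injective, so
\[
T_S\simeq\{w\in\FF_{p^2}^3:\beta_v(w)\in\FF_p\text{ for all }v\in S\cap C\}\big/\FF_p^3.
\]
This group has order $p^2$, $p$ or $1$, according as $|S\cap C|$ is $1$, $2$ or at least $3$.
These are the values in Construction~\ref{cons:Graph}.
\end{proof}

\subsection{Counterexamples with realizable minors}
Put $N_p=N(K_{p+2},p)$.

\begin{thm}
\label{thm:Minors}
For every odd prime $p$, the arithmetic matroid $N_p$ has no geometric poset of layers, while all its proper minors are realizable.
\end{thm}

\begin{proof}
The first claim follows from Lemma~\ref{lm:Matchings}.
For the second, by symmetry it is enough to realize one deletion and one contraction.

Consider the $p+1$ elements $(1,v)\in\ZZ\oplus\FF_p^2$ with $v\in C$.
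The torsion of the ambient group has order $p^2$.
The quotient by the elements indexed by a non-empty set $S$ is $\FF_p^2/\langle v-v':v,v'\in S\rangle$.
Its order is $p^2$, $p$ or $1$, according as $|S|$ is $1$, $2$ or at least $3$.
This realizes the deletion.

The contraction consists of $p+1$ loops.
Its multiplicities are $p^2$, $p$ and $1$ on sets of size $0$, $1$ and at least $2$.
It is realized by generators of the $p+1$ subgroups of order $p$ of $\FF_p^2$.
\end{proof}

Since realizable arithmetic matroids have geometric posets of layers, the existence of such a poset cannot be characterized by excluding minors of bounded size.

\begin{re}
Passing to matroids over $\ZZ$ \cite{FM16} does not remove the obstruction.
Assign the groups $\ZZ\oplus\FF_p^2$, $\FF_p^2$, $\FF_p$ and $0$ to the subsets of the ground set of $N_p$ of size $0$, $1$, $2$ and at least $3$.
The axiom of a matroid over $\ZZ$ only concerns minors on at most two elements, and the proof above realizes these with the same groups.
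So $N_p$ comes from a matroid over $\ZZ$.
\end{re}

\subsection{Duality}

\begin{prop}
\label{prop:Dual}
The dual $N_p^*$ has a geometric poset of layers.
Hence the class of arithmetic matroids with a geometric poset of layers is not closed under duality.
\end{prop}

\begin{proof}
The dual is uniform of rank $p+1$ on a set $V$ of size $p+2$.
Its multiplicity is $1$ for $|S|<p$, it is $p$ for $|S|=p$, and it is $p^2$ for $|S|>p$.
Take one layer with support $S$ for each $S$ of size less than $p$.
Take layers $L_{S,i}$, $i\in\FF_p$, with support $S$ for each $S$ of size $p$, and layers $W_{i,j}$, $i,j\in\FF_p$, with support $V$.
Order them by strict inclusion of supports, except that $L_{S,i}<W_{i',j}$ only when $i=i'$.

Each $W_{i,j}$ lies above exactly one layer with support $S$ for every $S$ of size at most $p$, which gives (L1).
Condition (L2) holds by construction.
Every layer lies below a layer with support $V$, which gives (L3).
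The second claim follows from Theorem~\ref{thm:Minors}.
\end{proof}

\end{document}
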